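# The Wang–Landau algorithm competes with the best fixed weights: polynomial bounds for a self-interacting Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wang–Landau algorithm is a self-interacting Markov chain that samples a family of probability measures while it learns their normalizing constants. We prove that it runs in polynomial time whenever some fixed choice of weights makes the underlying Metropolis chain rapidly mixing. These weights need not be known, and the chain may mix exponentially slowly at the weights through which the algorithm passes. Compared with the exact flat histogram chain, the cost is linear in the relaxation time, and the error decays at the Monte Carlo rate up to a logarithm. The analysis combines an explicit eigenmeasure of the joint chain with a Hardy type inequality. We apply the results to Feynman–Kac flows and simulated tempering, and we obtain an approximation scheme for the permanent that uses no annealing.

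## 1. Introduction

### 1.1. Sequences of measures with unknown normalizing constants

Let $\pi^{(1)},\dots,\pi^{(m)}$ be probability measures on measurable spaces $E_1,\dots,E_m$, with $m\ge2$. Each is given through an unnormalized version of unknown mass. We want to integrate functions against these measures and to compute the ratios of the masses.

Del Moral and Doucet [10] study such sequences as solutions of nonlinear equations $\pi^{(l)}=\Phi_l(\pi^{(l-1)})$, chiefly when $\Phi_l$ is a Feynman–Kac transformation. They seek a Markov chain Monte Carlo (MCMC) method whose precision improves as it runs and which remains reliable when there are many levels. They name two obstacles to standard MCMC: the spaces differ, and the normalizing constants are unknown.

The first obstacle disappears on the disjoint union $E$ of the levels $E_i$. Adding the unnormalized measures and dividing by the total mass gives a probability measure $\pi$ on $E$ with
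$$Z_i:=\pi(E_i)>0,\qquad \pi^{(i)}=\pi(\,\cdot\mid E_i).$$
The same setting arises when a single measure is cut into energy shells. This article is about the second obstacle.

### 1.2. Reweighted Markov chains

The masses $Z_i$ typically differ by exponential factors, so a chain with invariant law $\pi$ misses most levels. The classical remedy is to choose weights $w\in\mathbb R^m$ and to target
$$\pi_w(dx):=e^{-w(I(x))}\,\pi(dx),\tag{1.1}$$
where $I(x)$ is the level of $x$. The flat weights $w=\log Z$ give all levels the same mass. They underlie multicanonical sampling [4], simulated tempering [23] and the Jerrum–Sinclair–Vigoda algorithm for the permanent [18].

In many problems the chain with flat weights is known to mix rapidly. These weights, however, are the quantities we wish to compute. Rigorous algorithms break the circle by annealing [5, 15, 18]. This requires an easy starting problem, a path from it to the problem of interest, and a mixing bound at every point of the path.

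### 1.3. Self-interacting Markov chains

A self-interacting Markov chain has transitions that depend on its own occupation measure [11]. The interacting MCMC methods of [10] are of this type. Their analysis requires a mixing bound that is uniform over all values of the occupation measure. Its constants grow geometrically with the number of levels, unless a time averaged semigroup is exponentially stable. Later work allows the mixing to deteriorate in a controlled way [1, 14], and gives finite sample bounds under contraction assumptions [16, 24].

Wang and Landau [27] proposed a very simple self-interacting chain for our problem: each visit to a level increases the weight of that level. The method is a standard tool of statistical physics, and is also used in statistics [6]. Its known properties include the following.

- It converges as time tends to infinity [2, 13, 22].
- Its histogram becomes flat in finite time [17].
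- Its exit times from metastable states have been computed for a three-state model [12].
- It is a stochastic gradient method for a convex function [8].

For the mean field limit of a related method, rates are known when the dynamics mixes well within each level [20]. Experiments in [9] indicate that the Wang–Landau algorithm scales like the chain with exact flat weights. We know of no earlier theorem to this effect, nor of a general polynomial bound on its running time.

The difficulty is that the algorithm starts far from the flat weights, where the chain is usually exponentially slow. Any analysis that waits for equilibrium at the current weights therefore gives an exponential bound. We show that this wait is unnecessary. Measure the current weights relative to a good choice $w$. A level whose relative weight is the largest sees no barriers beyond those present under $w$, so the chain leaves it quickly unless the relative weights are nearly equal. The largest relative weight then almost stops growing, while the average grows at a fixed rate.

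To make this rigorous we use an operator bound for Feynman–Kac functionals, a classical device for nonadaptive chains [19, 21]. We apply it to the joint chain of state and weights, for which we find an explicit eigenmeasure. Explicit invariant measures play a similar role for self-repelling diffusions [3, 26].

The algorithm and the main results are presented in Sections 1.5 and 1.6, and applications in Section 2. Section 3 contains the exponential estimate for the joint chain, and Section 4 the functional inequalities. Section 5 proves the main theorems.

### 1.4. Notation and conventions

We write $\mu(f)=\int f\,d\mu$, and $e_1,\dots,e_m$ for the canonical basis of $\mathbb R^m$. For $u\in\mathbb R^m$ we set $\operatorname{osc}(u)=\max_iu(i)-\min_iu(i)$. For a set $S$ of levels, $E_S=\bigcup_{i\in S}E_i$. The measures (1.1) are not normalized.

Throughout, $\epsilon,\delta\in(0,1]$, and $f$ is a fixed measurable function on $E$ with $|f|\le1$.

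### 1.5. The Wang–Landau algorithm

Let $(K_\theta)_{\theta\in\mathbb R^m}$ be Markov kernels on $E$ such that $K_\theta$ is self-adjoint and positive semidefinite on $L^2(\pi_\theta)$. Set
$$\mathcal E_\theta(h):=\pi_\theta\big(h\,(h-K_\theta h)\big),\qquad \operatorname{gap}(\theta):=\inf_h\frac{\mathcal E_\theta(h)}{\inf_{c\in\mathbb R}\pi_\theta((h-c)^2)}\le1,$$
where $h$ ranges over the nonconstant functions in $L^2(\pi)$. We assume that, for all $\theta$, $w$ and $h$,
$$\mathcal E_\theta(h)\ \ge\ e^{-\max_i(\theta(i)-w(i))}\,\mathcal E_w(h).\tag{1.2}$$

These conditions hold for the lazy Metropolis–Hastings kernels associated with any fixed proposal $Q$. Indeed, off the diagonal,
$$\pi_\theta(dx)K_\theta(x,dy)=\tfrac12\big[\pi_\theta(dx)Q(x,dy)\wedge\pi_\theta(dy)Q(y,dx)\big],$$
and $\pi_\theta\ge e^{-\max(\theta-w)}\pi_w$. The conditions are preserved under mixtures. Condition (1.2) implies
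$$\operatorname{gap}(\theta)\ge e^{-\operatorname{osc}(\theta-w)}\operatorname{gap}(w).\tag{1.3}$$

Fix deterministic gains $1\ge\gamma_0\ge\gamma_1\ge\cdots>0$ such that every ratio $\gamma_k/\gamma_{k+1}$ is an integer. This covers constant gains and the usual halving of the gain. Put $\Gamma_n=\sum_{k<n}\gamma_k$.

The algorithm starts from $\theta_0=0$ and $X_0\sim\nu$, where $\nu\le\chi\pi$ for some finite $\chi$. It evolves by
$$X_{k+1}\sim K_{\theta_k}(X_k,\cdot),\qquad \theta_{k+1}=\theta_k+\gamma_k\,e_{I(X_{k+1})}.\tag{1.4}$$
On a finite space we may start at any point $x$ with $\pi(x)>0$, with $\chi=1/\pi(x)$.

Let $N_i$ be the number of visits to $E_i$ among $X_1,\dots,X_n$. Let $\eta^{(i)}_n$ be the empirical measure of the last $\lceil N_i/2\rceil$ of these visits. We call the run *$\epsilon$-accurate on $S$* at time $n$ if every level of $S$ has been visited and
$$\max_{i,j\in S}\Big|\theta_n(i)-\theta_n(j)-\log\frac{Z_i}{Z_j}\Big|\le\epsilon,\qquad \max_{i\in S}\big|\eta_n^{(i)}(f)-\pi^{(i)}(f)\big|\le\epsilon.\tag{1.5}$$

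### 1.6. Statement of the results

The first theorem compares the algorithm with the exact flat histogram chain.

**Theorem 1.1.** *There is a universal constant $C$ with the following property. Let*
$$T=\max\Big(m,\frac1{\operatorname{gap}(\log Z)}\Big),\qquad L=\operatorname{osc}(\log Z)+\log\frac{\chi mn}{\epsilon\delta}.$$
*If the gain is a constant $\gamma$ satisfying*
$$\frac{Cm^2L}{n}\le\gamma\le\frac{\epsilon}{\sqrt{CmTn}},\tag{1.6}$$
*then, with probability at least $1-\delta$, the run is $\epsilon$-accurate on all levels at time $n$. Such a gain exists as soon as $n\ge C^3m^5L^2T/\epsilon^2$.*

The second theorem compares it with every choice of weights at once. Here the algorithm needs no information about the model.

**Theorem 1.2.** *Fix $\alpha\in(1/2,1)$ and let $\gamma_k$ be the largest power of $2$ not exceeding $(k+1)^{-\alpha}$. There is a constant $C_\alpha$, depending only on $\alpha$, with the following property. Let $w\in\mathbb R^m$ and $a\in(0,1]$ be such that $\operatorname{gap}(w)>0$ and*
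$$S:=\{i:\pi_w(E_i)\ge a\,\pi_w(E)\}\neq\varnothing.$$
*For every*
$$n\ge R^{C_\alpha},\qquad R:=\frac{m\,\big(1+\operatorname{osc}(w)+\log(\chi/\delta)\big)}{a\,\epsilon\,\operatorname{gap}(w)},$$
*the run is $\epsilon$-accurate on $S$ at time $n$ with probability at least $1-\delta$.*

*Moreover, if $\operatorname{gap}(w)>0$ for some $w$, then the two errors in (1.5), taken over all levels, are almost surely $O(n^{-\rho})$ for every $\rho<\alpha-1/2$.*

We close the introduction with some comments and open questions.

Neither theorem assumes that the chain mixes within a level, so the measures $\pi^{(i)}$ may be multimodal. Theorem 1.1 is also informative when $T$ is exponentially large, since its cost is linear in $T$ up to logarithms. On its event we have $|N_i-N_j|\le3n/(Cm^2)$, because $\gamma N_i=\theta_n(i)$. For small gains this gives a quantitative form of the flat histogram theorem of [17].

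Theorem 1.2 can apply when the flat weights are bad. Consider a path of five points $z,y,x,y',z'$ with nearest neighbor proposals and levels $\{x\}$, $\{y,y'\}$, $\{z,z'\}$. Give $y'$ a mass proportional to $e^{-K}$ and the other points a mass proportional to $1$. Then $\operatorname{gap}(\log Z)=O(e^{-K})$. For $w=(0,0,K)$ the measure $\pi_w$ is unimodal and the gap is bounded below. The algorithm therefore solves the first two levels in time polynomial in $K$.

The restriction $\alpha<1$ matters. Accuracy on all levels forces $\Gamma_n\ge\operatorname{osc}(\log Z)-\epsilon$, so a gain of order $1/k$ needs a time exponential in $\operatorname{osc}(\log Z)$.

We have not optimized the powers of $m$ and $L$. Our gains are deterministic, whereas [27] halves the gain when a histogram test is passed. Finding the sharp exponents, treating such tests, and replacing the disjoint levels by the overlapping kernels used in metadynamics are open problems.

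## 2. Motivating applications

### 2.1. Feynman–Kac models

Let $(Y_l)_{l\ge1}$ be a Markov chain with initial law $\pi^{(1)}$, and let $G_l$ be positive potential functions. Let $E_l$ be the space of paths of length $l$, equipped with the finite measure
$$h\mapsto\mathbb E\Big(h(Y_1,\dots,Y_l)\prod_{k<l}G_k(Y_k)\Big).$$
The normalized measures $\pi^{(l)}$ form the path space Feynman–Kac flow of [10].

We use a proposal with two moves, each chosen with probability $1/2$. The first extends the path by one step of the chain $Y$; it is rejected at level $m$. The second deletes the last coordinate; at level $1$ it draws a fresh point from $\pi^{(1)}$ instead. An extension from level $l$ is accepted with probability $1\wedge G_l(y_l)e^{\theta(l)-\theta(l+1)}$.

Let $g\ge1$ be such that, for all $k\le l$, the law of the first $k$ coordinates under $\pi^{(l)}$ is at most $g\,\pi^{(k)}$. The following estimate is a version of the tree bound of Sinclair and Jerrum [25].

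**Proposition 2.1.** *For the lazy Metropolis–Hastings kernels with this proposal, $\operatorname{gap}(\log Z)\ge1/(4g^2m^2)$.*

*Proof.* Take $w=\log(mZ)$, so that $\pi_w=m^{-1}\sum_l\pi^{(l)}$. Set $c=\pi^{(1)}(h)$ and
$$d_1=\pi^{(1)}((h-c)^2),\qquad d_k=\int\big(h(y_1,\dots,y_k)-h(y_1,\dots,y_{k-1})\big)^2\,d\pi^{(k)}\quad(k\ge2).$$
The assumption with $l=k+1$ gives $G_k\le g\,\pi^{(k)}(G_k)$ almost everywhere. Hence the probability flow between levels $k$ and $k+1$ is at least $\pi^{(k+1)}/(4gm)$, and
$$\mathcal E_w(h)\ge\frac1{4gm}\sum_kd_k.$$
Telescoping along the path and using the Cauchy–Schwarz inequality, we get $\pi^{(l)}((h-c)^2)\le gm\sum_kd_k$ for every $l$. Average over $l$ to conclude. ∎

Thus one chain computes the whole flow and its normalizing constants, in time polynomial in $m$, $g$ and $\operatorname{osc}(\log Z)$. No forgetting property of the flow is needed. Particle methods have polynomial guarantees under comparable conditions [7], but their population size must be fixed in advance.

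### 2.2. Simulated tempering

Let the levels be copies of one space, carrying Gibbs measures at different temperatures. Let $K_\theta$ be a lazy mixture of a reversible move within each level and a Metropolis move between levels. Then (1.2) holds.

Spectral gap bounds for multimodal targets, such as those in [28], are proved with the exact normalizing constants in place. By Theorem 1.1, any such bound for this kernel gives a bound for the algorithm that learns the constants. Unlike the inductive procedure of [15], it needs no mixing estimate for the truncated temperature ladders.

### 2.3. Permanents

Let $A$ be a $d\times d$ matrix with positive entries. Let $E$ be the set of perfect and near-perfect matchings of the complete bipartite graph $K_{d,d}$, with $\pi(M)\propto\prod_{e\in M}A_e$. The perfect matchings form one level, and the matchings with holes $(i,j)$ form another for each pair $(i,j)$. So $m=d^2+1$, and the masses are proportional to $\operatorname{per}A$ and to the permanents of the minors $A^{ij}$.

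Let $K_\theta$ be the lazy Metropolis chain of [18], which removes an edge from a perfect matching, joins the two holes, or moves a hole. We use the following theorem of Jerrum, Sinclair and Vigoda [18]; see also [5].

*When all levels have equal mass, the relaxation time of this chain is bounded by a polynomial in $d$ that does not depend on $A$.*

**Corollary 2.2.** *Suppose that the entries of $A$ lie in $[e^{-b},1]$. Run (1.4) from any perfect matching with the gains of Theorem 1.2. After a number of steps polynomial in $d$, $b$, $1/\epsilon$ and $\log(1/\delta)$, the weights give all the ratios $\operatorname{per}A/\operatorname{per}A^{ij}$ within a factor $e^{\pm\epsilon}$, with probability at least $1-\delta$.*

*Proof.* There are $(d+1)!$ states, each of mass at least $e^{-bd}/(d+1)!$. So $\operatorname{osc}(\log Z)$ and $\log\chi$ are at most $bd+\log(d+1)!$. Apply Theorem 1.2 with $w=\log Z$ and $a=1/m$. ∎

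Multiplying such ratios over nested minors approximates $\operatorname{per}A$. For a $0$–$1$ matrix with nonzero permanent, first replace the zeros by $\epsilon/d!$; this changes the permanent by a factor of at most $1+\epsilon$.

The resulting polynomial is larger than that of [5]. The point is that the annealing stage of [5, 18] can be dropped: rapid mixing at the ideal weights is by itself enough to find them.

## 3. Exponential estimates for the joint chain

### 3.1. Description of the model

Fix a horizon $n\ge1$ and let $\Theta=\gamma_{n-1}\mathbb Z^m$. By our assumption on the gains, $\theta_k\in\Theta$ for $k\le n$. Moreover, $\theta_n$ belongs to $\Theta_n:=\Theta\cap[0,\Gamma_n]^m$.

Consider the Hilbert space of functions on $E\times\Theta$ with norm
$$\|F\|^2:=\sum_{\theta\in\Theta}\pi_\theta\big(F(\cdot,\theta)^2\big),$$
and the operators
$$\mathbf KF(x,\theta)=\int K_\theta(x,dy)F(y,\theta),\qquad \mathbf R_kF(x,\theta)=F(x,\theta+\gamma_ke_{I(x)}).$$
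The transition of $(X_k,\theta_k)$ at time $k$ is $\mathbf K\mathbf R_k$.

The operator $\mathbf K$ preserves the measure $\sum_\theta\pi_\theta\otimes\delta_\theta$. For fixed $x$, the change of variables $\theta'=\theta+\gamma_ke_{I(x)}$ is a bijection of $\Theta$, and $e^{-\theta(I(x))}=e^{\gamma_k}e^{-\theta'(I(x))}$. So this measure is an eigenmeasure of the joint chain, and
$$\|\mathbf R_kF\|^2=e^{\gamma_k}\|F\|^2.\tag{3.1}$$
The adaptation thus costs a factor $e^{\gamma_k}$ per step, however slowly $K_\theta$ mixes.

### 3.2. Concentration analysis

We call a bounded measurable function $U$ on $E\times\Theta$ *admissible* if
$$\pi_\theta\big((e^{U(\cdot,\theta)}-1)\,h^2\big)\le\mathcal E_\theta(h)\qquad\text{for all }\theta\in\Theta\text{ and }h\in L^2(\pi).\tag{3.2}$$
The null function is admissible.

**Proposition 3.1.** *If $U_0,\dots,U_{n-1}$ are admissible, then*
$$\mathbb E\exp\Big(\frac12\sum_{k<n}U_k(X_{k+1},\theta_k)\Big)\le\Big(\chi\,e^{\Gamma_n}\big(1+\Gamma_n/\gamma_{n-1}\big)^m\Big)^{1/2}.$$

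*Proof.* Fix $\theta$ and an admissible $U$. Apply (3.2) to $K_\theta h$:
$$\pi_\theta\big(e^{U}(K_\theta h)^2\big)\le\pi_\theta\big(h\,(2K_\theta^2-K_\theta^3)h\big)\le\pi_\theta(h^2).$$
The last step holds because $2z^2-z^3\le1$ on $[0,1]$. So $e^{U/2}\mathbf K$ is a contraction, and so is its adjoint $\mathbf Ke^{U/2}$.

Put $F_n(x,\theta)=1_{\Theta_n}(\theta)$ and $F_k=\mathbf Ke^{U_k/2}\mathbf R_kF_{k+1}$. By the Markov property, the expectation in the statement is
$$\nu(F_0(\cdot,0))\le\sqrt\chi\,\|F_0\|.$$
By (3.1), $\|F_0\|^2\le e^{\Gamma_n}\|F_n\|^2$. Finally, $\pi_\theta(E)\le1$ for $\theta\in\Theta_n$, so $\|F_n\|^2\le(1+\Gamma_n/\gamma_{n-1})^m$. ∎

Set
$$B:=\Gamma_n+m\log\big(1+\Gamma_n/\gamma_{n-1}\big)+\log(\chi n/\delta),\tag{3.3}$$
and note that $B\ge m\log2\ge1$.

**Corollary 3.2.** *Consider at most $3mn^2$ sequences $(U_k)_{k<n}$ of admissible functions. With probability at least $1-\delta$, all of them satisfy*
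$$\sum_{k<n}U_k(X_{k+1},\theta_k)\le8B.$$

*Proof.* By Markov's inequality, a given sum exceeds $B+2y$ with probability at most $e^{-y}$. Take $y=\log(3mn^2/\delta)$. We have $2\log(n^2/\delta)\le4\log(n/\delta)\le4B$. Since $m\ge2$, we also have $3m\le2^{3m/2}$, so $2\log(3m)\le3B$. Hence $B+2y\le8B$, and a union bound ends the proof. ∎

## 4. Functional inequalities

In this section we fix a nonempty set $S$ of $s$ levels, reference weights $w$, and a number $T$ such that
$$\pi_w(E_i)=\frac1s\quad(i\in S),\qquad \kappa:=\pi_w(E\setminus E_S)\le\frac18,\qquad T\ge\max\Big(m,\frac1{\operatorname{gap}(w)}\Big).\tag{4.1}$$
For Theorem 1.1, $S$ will contain all levels and $\kappa$ will be $0$.

### 4.1. Lyapunov functions

Write $\langle\cdot\rangle$ for the average over $i\in S$. For $\theta\in\mathbb R^m$ put $u=\theta-w$ and
$$\Lambda=\log\Big(\frac1s\sum_{i=1}^me^{u(i)}\Big),\qquad r_i=e^{u(i)-\Lambda},\qquad q=\frac1s\sum_{i\notin S}r_i.$$
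Thus $\Lambda$ is a smoothed maximum of the relative weights. We have $r_i\le s$ and $\langle r\rangle=1-q$. Define
$$\Psi:=\Lambda-\langle u\rangle=\langle r-1-\log r\rangle+q,\qquad D:=\Big\langle\frac{(1-r)^2}{1+r}\Big\rangle+q=4\Big\langle\frac1{1+r}\Big\rangle-2.$$
These expressions show that $\Psi\ge0$ and $0\le D\le2$.

The convex potential used in [8] involves $e^{-u(i)}$. It is dominated by the lowest relative weight, whose level the chain may be unable to reach. The opposite sign in $\Lambda$ is essential here.

**Lemma 4.1.** *(a) $D\ge\frac16\min(\Psi,1/s)$.*

*(b) If $\Psi\le\epsilon^2/(12s)$, then $|\log r_i|\le\epsilon/2$ for $i\in S$, and $r_i\le1$ for $i\notin S$. In particular, $|\theta(i)-\theta(j)-\log(Z_i/Z_j)|\le\epsilon$ for $i,j\in S$.*

*Proof.* (a) Suppose that $D<1/(6s)$. Then $(1-r_i)^2/(1+r_i)<1/6$ for each $i\in S$, so $r_i>1/2$. For such values,
$$r_i-1-\log r_i\le\frac{(r_i-1)^2}{r_i}\le3\,\frac{(1-r_i)^2}{1+r_i}.$$
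Hence $\Psi\le3D$.

(b) For $i\in S$ and $x=\log r_i$ we have $e^x-1-x\le s\Psi\le\epsilon^2/12$. The function $e^x-1-x$ is monotone on each side of $0$ and is at least $x^2/3$ on $[-1,1]$. So $|x|\le\epsilon/2$. For $i\notin S$ we have $r_i\le sq\le s\Psi\le1$. The last assertion follows from $w(i)=\log(sZ_i)$ on $S$. ∎

### 4.2. Hardy type inequalities

Fix $\theta$ and $h\in L^2(\p i)$, and regard $r$ as the function $x\mapsto r_{I(x)}$. Put
$$\widetilde\pi=e^\Lambda\pi_\theta=r^{-1}\pi_w,\qquad \widetilde{\mathcal E}=e^\Lambda\mathcal E_\theta(h).$$
Let $c$ minimize $\pi_w((h-c)^2)$, and let $v$ be the minimum. By (4.1) and (1.2),
$$v\le T\,\mathcal E_w(h)\le T\,(\max_ir_i)\,\widetilde{\mathcal E}\le sT\,\widetilde{\mathcal E}.\tag{4.2}$$
The constant $sT$ does not depend on $\theta$. This is what replaces uniform mixing.

**Lemma 4.2.** *Let $V=r-(1-D/3+8\kappa)$ on $E_S$, and $V=2r$ elsewhere. Then $\widetilde\pi(Vh^2)\le4v$.*

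*Proof.* Let $\mu$ and $\mu'$ be the restrictions of $\pi_w$ to $E_S$ and to its complement. They have masses $1$ and $\kappa$. Put
$$b=\mu(h),\qquad v_S=\mu((h-b)^2),\qquad J=\mu(h^2/r).$$
Then $v=v_S+(b-c)^2+\mu'((h-c)^2)$, and
$$\widetilde\pi(Vh^2)=b^2+v_S+2\mu'(h^2)-(1-D/3+8\kappa)J.\tag{4.3}$$

Integrate the pointwise inequality
$$\frac{h^2}r+(h-2b)^2\ge\frac{4b^2}{1+r}$$
against $\mu$. This gives $J+v_S+b^2\ge(D+2)b^2$. Since $0\le D\le2$, it follows that
$$b^2\le\frac{J+v_S}{1+D}\le(1-D/3)J+v_S.$$
Next, using $8\kappa\le1$ and $b^2\le J+v_S$,
$$\begin{aligned}2\mu'(h^2)&\le4\mu'((h-c)^2)+8\kappa(b-c)^2+8\kappa b^2\\&\le4\mu'((h-c)^2)+(b-c)^2+8\kappa J+v_S.\end{aligned}$$
Inserting both estimates in (4.3), we obtain
$$\widetilde\pi(Vh^2)\le3v_S+(b-c)^2+4\mu'((h-c)^2)\le4v.\qquad∎$$

**Proposition 4.3.** *Let*
$$W(x,\theta):=r_{I(x)}-(1-D/6+9\kappa)\,1_{E_S}(x).$$
*For $0\le t\le1/(42sT)$, the function $tW$ is admissible.*

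*Proof.* We have $|W|\le3s$ and $t\le1/(42s^2)$. So $|tW|\le1$, and $e^{tW}-1\le t(W+tW^2)$. We check that $tW^2\le V-W$.

Outside $E_S$ we have $V-W=r$ and $tW^2\le tsr\le r$. On $E_S$ we have $V-W=D/6+\kappa$ and $(r-1)^2\le sD(1+r)\le2s^2D$. Therefore
$$W^2\le3\big(2s^2D+D^2/36+81\kappa^2\big)\le42s^2(D/6+\kappa).$$

Hence $e^{tW}-1\le tV$ everywhere. By Lemma 4.2 and (4.2),
$$\widetilde\pi\big((e^{tW}-1)h^2\big)\le4tsT\,\widetilde{\mathcal E}\le\widetilde{\mathcal E}.$$
Dividing by $e^\Lambda$ gives (3.2). ∎

**Proposition 4.4.** *Let $i\in S$ and let $\bar f=\pm(f-\pi^{(i)}(f))$, with either sign. The following function is admissible:*
$$U^{i,\pm}(x,\theta):=\frac{\epsilon}{36T}\Big(\bar f(x)-\frac{3\epsilon}4\Big)\,1_{E_i}(x)\,1\Big\{\Psi(\theta)\le\frac1{12s}\Big\}.$$

*Proof.* We may assume that $\Psi(\theta)\le1/(12s)$. By Lemma 4.1(b), $\max_jr_j\le e\,r_i$, so (4.2) gives $v/r_i\le3T\widetilde{\mathcal E}$.

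Put $b_i=\pi^{(i)}(h)$ and $J_i=\widetilde\pi(1_{E_i}h^2)$. The function $\bar f$ is centered on $E_i$ and bounded by $2$. By the Cauchy–Schwarz inequality,
$$\widetilde\pi(1_{E_i}\bar fh^2)=\frac1{r_i}\,\pi_w\big(1_{E_i}\bar f\,(h-b_i)(h+b_i)\big)\le4\sqrt{\frac v{r_i}\,J_i}\le\frac\epsilon2J_i+\frac{24T}\epsilon\,\widetilde{\mathcal E}.$$
With $t=\epsilon/(36T)$ we have
$$e^{U^{i,\pm}}-1\le t\big(\bar f-3\epsilon/4+9t\big)1_{E_i}\le t\big(\bar f-\epsilon/2\big)1_{E_i}.$$
Thus $\widetilde\pi((e^{U^{i,\pm}}-1)h^2)\le\frac23\widetilde{\mathcal E}$, which implies (3.2). ∎

## 5. Nonasymptotic analysis

### 5.1. A general estimate

Both main theorems follow from the next result. The time $n_0$ marks the end of an initial period, during which the gains may be too large to be useful.

**Theorem 5.1.** *Let $C_0=10^5$. Assume (4.1) with $\kappa\le\epsilon^2/(C_0m)$. Let $0\le n_0<n$, let $B$ be given by (3.3), and set*
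$$\Delta:=1+\log m+\operatorname{osc}(w)+\Gamma_{n_0}.$$
*Suppose that*
$$\Gamma_n-\Gamma_{n_0}\ge C_0\,m\big(m\Delta+\log(1/\epsilon)\big)\qquad\text{and}\qquad C_0\,mT\gamma_{n_0}B\le\epsilon^2.\tag{5.1}$$
*Then, with probability at least $1-\delta$, the run is $\epsilon$-accurate on $S$ at time $n$.*

For the proof, we apply Corollary 3.2 to two families of sequences:
$$U_k=\frac{\gamma_k}{42sT\gamma_{n_0}}\,W\,1\{j\le k<l\}\qquad(n_0\le j<l\le n),\tag{5.2}$$
$$U_k=U^{i,\pm}\,1\{k\ge j\}\qquad(i\in S,\ 0\le j<n).\tag{5.3}$$
They are admissible by Propositions 4.3 and 4.4, and there are at most $n^2+2mn\le3mn^2$ of them. We work on the event given by the corollary. The rest of the argument is deterministic.

### 5.2. Convergence of the weights

Write $u_k,\Lambda_k,\Psi_k,D_k$ for the quantities of Section 4.1 evaluated at $\theta_k$. Set
$$\zeta=\frac{\epsilon^2}{48s},\qquad \beta=340\,T\gamma_{n_0}B.$$
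The hypotheses give
$$2\gamma_{n_0}\le\beta\le\zeta,\qquad 9\kappa\le\zeta/72.\tag{5.4}$$
Since $\operatorname{osc}(u_{n_0})\le\operatorname{osc}(w)+\Gamma_{n_0}$, we also have $\Psi_{n_0}\le\Delta$.

For $k\ge n_0$ define the clock $\sigma_k=\langle\theta_k-\theta_{n_0}\rangle$. Its increments are
$$\sigma_{k+1}-\sigma_k=\frac{\gamma_k}s\,1_{E_S}(X_{k+1}).$$
Because $e^{\gamma}-1\le\gamma+\gamma^2$ for $0\le\gamma\le1$, and $r_i\le s$,
$$\begin{aligned}\Lambda_{k+1}-\Lambda_k&=\log\Big(1+(e^{\gamma_k}-1)\frac{r_{I(X_{k+1})}(\theta_k)}s\Big)\\&\le\frac{\gamma_k}s\,W(X_{k+1},\theta_k)+\Big(1-\frac{D_k}6+9\kappa\Big)(\sigma_{k+1}-\sigma_k)+\gamma_k^2.\end{aligned}$$

Sum this over $j\le k<l$. By (5.2), the first terms add up to at most $336\,T\gamma_{n_0}B$. The last terms add up to at most $\gamma_{n_0}B$. Thus, for all $n_0\le j\le l\le n$,
$$\Lambda_l-\Lambda_j\le\beta+\sum_{k=j}^{l-1}\Big(1-\frac{D_k}6+9\kappa\Big)(\sigma_{k+1}-\sigma_k).\tag{5.5}$$
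Subtracting $\sigma_l-\sigma_j$ gives
$$\Psi_l-\Psi_j\le\beta-\sum_{k=j}^{l-1}\Big(\frac{D_k}6-9\kappa\Big)(\sigma_{k+1}-\sigma_k).\tag{5.6}$$

We first show that the chain spends enough time in $E_S$. Put
$$\sigma^\star:=72\big(s\Delta+\log(48/\epsilon^2)\big)\le360\big(m\Delta+\log(1/\epsilon)\big).$$

**Lemma 5.2.** *We have $\sigma_n\ge10\sigma^\star$.*

*Proof.* Let $G=\Gamma_n-\Gamma_{n_0}$. By Jensen's inequality,
$$\Lambda_n\ge\frac1m\sum_{i=1}^mu_n(i)\ge\min_iu_{n_0}(i)+\frac Gm.$$
On the other hand, $\Lambda_{n_0}\le\max_iu_{n_0}(i)+\log m$. Together with (5.5), this gives $G/m-\Delta\le\beta+2\sigma_n$. Since $\beta\le\Delta\le G/(4m)$, we get $\sigma_n\ge G/(4m)$. The first condition in (5.1) ends the proof. ∎

**Lemma 5.3.** *If $n_0\le l\le n$ and $\sigma_l\ge\sigma^\star$, then $\Psi_l\le\epsilon^2/(12s)$.*

*Proof.* Let $\varphi(y)=\min(y,1/s)/72$, and let $y(\sigma)$ solve
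$$y'=-\varphi(y),\qquad y(0)=\Delta.$$
This function decreases linearly to $1/s$ and then exponentially, so $y(\sigma^\star)\le\zeta$. Since $4\zeta=\epsilon^2/(12s)$, it suffices to prove that $\Psi_l\le y(\sigma_l)+3\zeta$.

Let $j$ be the last index in $[n_0,l]$ with $\Psi_j\le y(\sigma_j)+\zeta$. It exists because $\Psi_{n_0}\le\Delta$. If $j=l$ there is nothing to prove.

Otherwise, note that in one step $\Psi$ increases by at most $\gamma_{n_0}$, and $y(\sigma_k)$ decreases by at most $\gamma_{n_0}$. So
$$\Psi_{j+1}\le y(\sigma_{j+1})+\zeta+2\gamma_{n_0}.$$
For $j<k<l$ we have $\Psi_k>y(\sigma_k)+\zeta$. Lemma 4.1(a) and (5.4) then give
$$\frac{D_k}6-9\kappa\ge2\varphi(\Psi_k)-\varphi(\zeta)\ge\varphi(y(\sigma_k)).$$
Also, $\varphi(y(\sigma_k))(\sigma_{k+1}-\sigma_k)\ge y(\sigma_k)-y(\sigma_{k+1})$, because $\varphi\circ y$ is nonincreasing. Applying (5.6) between $j+1$ and $l$, we obtain
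$$\Psi_l\le y(\sigma_l)+\zeta+2\gamma_{n_0}+\beta\le y(\sigma_l)+3\zeta.\qquad∎$$

Lemmas 5.2, 5.3 and 4.1(b) prove the first inequality in (1.5).

### 5.3. Occupation measures

Fix $i\in S$. Let $l^\star$ be the first time with $\sigma_{l^\star}\ge\sigma^\star$, so that $\sigma_{l^\star}\le\sigma^\star+1$. For $l^\star\le l\le n$, Lemmas 5.3 and 4.1(b) give $|u_l(i)-\langle u_l\rangle|\le1$. We also have
$$\theta_l(i)-\sigma_l=\theta_{n_0}(i)+\big[u_l(i)-\langle u_l\rangle\big]-\big[u_{n_0}(i)-\langle u_{n_0}\rangle\big].$$
Therefore $|\theta_l(i)-\sigma_l|\le2\Delta$. Since $\sigma^\star\ge72\Delta$, Lemma 5.2 implies
$$\theta_{l^\star}(i)\le2\sigma^\star,\qquad \theta_n(i)\ge9\sigma^\star.$$

Now $\theta_l(i)$ is the sum of the gains attached to the visits to $E_i$ up to time $l$, and the gains are nonincreasing. So at most $2N_i/9$ of these visits occur up to time $l^\star$, and at least $7\sigma^\star/\gamma_{n_0}$ occur afterwards. In particular, the last $\lceil N_i/2\rceil$ visits all occur after $l^\star$, and $\lceil N_i/2\rceil\ge1/\gamma_{n_0}$.

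Let $j+1$ be the time of the first of these $\lceil N_i/2\rceil$ visits. For $j\le k<n$ we have $\Psi_k\le1/(12s)$, so the last indicator in $U^{i,\pm}(X_{k+1},\theta_k)$ equals one. The bound for the sequences (5.3) reads
$$\frac\epsilon{36T}\,\lceil N_i/2\rceil\,\Big(\big|\eta_n^{(i)}(f)-\pi^{(i)}(f)\big|-\frac{3\epsilon}4\Big)\le8B.$$
By the second condition in (5.1), we conclude that
$$\big|\eta_n^{(i)}(f)-\pi^{(i)}(f)\big|\le\frac{3\epsilon}4+\frac{288\,T\gamma_{n_0}B}\epsilon\le\epsilon.$$
This completes the proof of Theorem 5.1. ∎

### 5.4. Proofs of the main theorems

*Proof of Theorem 1.1.* Apply Theorem 5.1 with all levels in $S$, with $w=\log(mZ)$, $\kappa=0$ and $n_0=0$. Take $C=4C_0$.

We have $\Delta\le3L$, so $m\Delta+\log(1/\epsilon)\le4mL$. The first condition in (5.1) therefore follows from the lower bound in (1.6). That bound also gives
$$B\le\gamma n+2mL\le2\gamma n.$$
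The second condition in (5.1) then follows from the upper bound in (1.6). ∎

*Proof of Theorem 1.2.* By (1.3), adding a constant to $w$ does not change the gap, so we may assume that $\pi_w(E)=1$. Let $s=|S|$ and $\kappa_0=\epsilon^2/(C_0m)$. Define
$$w'(i)=\begin{cases}w(i)+\log\big(s\,\pi_w(E_i)\big),&i\in S,\\ w(i)+\log(1/\kappa_0),&i\notin S.\end{cases}$$
Then $\pi_{w'}(E_i)=1/s$ for $i\in S$, and $\pi_{w'}(E\setminus E_S)\le\kappa_0$.

The coordinates of $w'-w$ lie between $\log a$ and $\log(1/\kappa_0)$. By (1.3), the weights $w'$ satisfy (4.1) with
$$T=\frac1{\kappa_0\,a\operatorname{gap}(w)}\le C_0R^2.$$
Moreover, $\operatorname{osc}(w')\le\operatorname{osc}(w)+\log(1/(\kappa_0a))$, which is at most a universal constant times $R$.

Take $b=1/(2\alpha)<1$ and $n_0=\lfloor n^b\rfloor$. Let $A$ denote constants that depend only on $\alpha$. Then
$$\Gamma_n\ge n^{1-\alpha}/2,\qquad \Gamma_{n_0}\le An^{b(1-\alpha)},\qquad \gamma_{n_0}\le n^{-1/2},\qquad B\le ARn^{1-\alpha}.$$
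So the conditions (5.1), for $w'$, hold as soon as
$$n^{(1-b)(1-\alpha)}\ge AR^3\qquad\text{and}\qquad n^{\alpha-1/2}\ge AR^6.$$
Since $R\ge2$, both follow from $n\ge R^{C_\alpha}$ when $C_\alpha$ is large enough. This proves the first assertion.

For the second, (1.3) shows that $\operatorname{gap}(\log Z)>0$. Given $0<\rho<\alpha-1/2$, choose $b<1$ with $b\alpha>1-\alpha+2\rho$. Apply Theorem 5.1 with all levels in $S$ and with
$$w=\log(mZ),\qquad n_0=\lfloor n^b\rfloor,\qquad \epsilon=n^{-\rho},\qquad \delta=n^{-2}.$$
The conditions (5.1) hold for all large $n$, and the Borel–Cantelli lemma ends the proof. ∎
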